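\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A diamond theorem for arithmetic fundamental groups]{A diamond theorem for arithmetic fundamental groups in positive characteristic}
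\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be the \'etale fundamental group of a smooth affine curve over a field $k$ of characteristic $p>0$. For $k$ countable and algebraically closed, Bary-Soroker and Kumar proved a diamond theorem for the subgroups of $\Pi$ that split all Artin--Schreier covers. We prove a diamond theorem over every ample field, with the pullbacks of one Galois cover of the affine line in place of the Artin--Schreier covers. If the group of this cover is not a $p$-group, then the diamond subgroups are semi-free, and they remain so when ramification at infinity is restricted or forbidden. For Artin--Schreier covers we find the exact range of the theorem: among all smooth affine varieties over all fields of characteristic $p$, it holds precisely for curves over fields with pro-$p$ absolute Galois group.
\end{abstract}
\maketitle

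\section{Introduction}

Wild ramification makes the fundamental group of an affine curve in characteristic $p>0$ very large, and no description of this group is known. Over an algebraically closed field its finite quotients were determined by Raynaud \cite{Raynaud} and Harbater \cite{Harbater94}. Pop \cite{Pop95} showed that its finite embedding problems are properly solvable whenever the kernel is quasi-$p$, that is, generated by $p$-elements. The group is not free, but many of its subgroups of infinite index are.

Let $k$ be a field of characteristic $p$, let $C$ be a smooth geometrically connected affine $k$-curve, and let $\Pi=\pi_1(C)$. Subgroups of profinite groups will be closed and homomorphisms continuous. We say that $M\le\Pi$ \emph{lies in a diamond} if there are $M_1,M_2\lhd\Pi$ with
\[
[M_1,M_2]\le M,\qquad M_1\not\le M,\qquad M_2\not\le M.
\]
This is slightly weaker than the condition in Haran's diamond theorem for free profinite groups \cite{Haran}, where $M_1\cap M_2\le M$ is required. It holds, for example, for each proper open subgroup of a normal subgroup. For a variety $X$ we write $P(X)$ for the intersection of the normal subgroups of index $p$ in $\pi_1(X)$.

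Suppose first that $k$ is algebraically closed. Kumar proved that $P(C)$ and the commutator subgroup of $\Pi$ are free \cite{Kumar08,Kumar09}. For countable $k$, Bary-Soroker and Kumar \cite[Theorem 1.1]{BK} considered the subgroups $M\le P(C)$ that lie in a diamond in Haran's sense. They proved that $S^\infty$ is a quotient of $M$ for each finite simple group $S$, and that $M$ is free if $[MM_i:M]\ne p$ for $i=1,2$. (They intersect only over the $\ZZ/p\ZZ$-covers of genus at least $g$. This gives $P(C)$ again, because the Artin--Schreier character of $f$ is the difference of those of $f+u$ and $u$, where $u$ has a pole of large order prime to $p$.) The related work on embedding problems for open subgroups \cite{HS,Kumar14,KM} also assumes $k$ algebraically closed.

For function fields there is a theory over many more base fields. A field is \emph{ample} (or large) if every smooth curve over it that has a rational point has infinitely many. Examples are the PAC fields, the fields $k_0((t))$, and the fields whose absolute Galois group $\Gal(k)$ is pro-$p$ \cite{Pop96,Jarden03}. Over such fields the groups in question need not be projective, and the natural conclusion is the following one. A profinite group of infinite rank $\kappa$ is \emph{semi-free} if each nontrivial finite split embedding problem for it has $\kappa$ independent proper solutions. A group of infinite rank is free if and only if it is semi-free and projective \cite[Theorem 3.6]{BHH}. If $k$ is ample, then $\Gal(k(C))$ is semi-free; this goes back to Pop \cite{Pop96}, see \cite[Chapter 11]{Jarden11}. Its subgroups in Haran's diamonds are then semi-free too \cite{BHH}. The solutions obtained there have new branch points, so they say nothing about $\Pi$.

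Our main result is a diamond theorem for $\Pi$ over ample fields. It depends on two data:
\begin{itemize}
\item a geometrically connected Galois \'etale cover $w\colon T\to\Aff^1_k$, with group $Q$, such that the curve $T_{\bar k}$ is not isomorphic to $\Aff^1_{\bar k}$;
\item a $k$-subspace $\cV\subseteq\cO(C)$ of infinite dimension.
\end{itemize}
For $f\in\cO(C)$ let $U_f$ be the kernel of the homomorphism $\Pi\to Q$ defined by the pullback $f^*T$. Put
\[
P_{T,\cV}=\bigcap_{f\in\cV}U_f .
\]
If $T$ is the curve $z^p-z=w^m$, with $m\ge3$ prime to $p$, then $P(C)\le P_{T,\cV}$. A \emph{decomposition group at infinity} is a decomposition group in $\Pi$ over a point of the regular completion of $C$ that is not in $C$.

\begin{theorem}\label{thm:main}
Let $k$ be an ample field of characteristic $p>0$ and cardinality $\kappa$, and let $C$, $\Pi$, $T$, $Q$, $\cV$ be as above. Let $M\le P_{T,\cV}$ be a subgroup that lies in a diamond of $\Pi$.
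\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{main:semi} If $Q$ is not a $p$-group, then $M$ is semi-free of rank $\kappa$. So is $M/R$ for every $R\lhd M$ that is generated by elements of decomposition groups at infinity.
\item\label{main:quot} For any $Q$ and every finite group $A$, the power $A^\kappa$ is a quotient of $M$.
\item\label{main:free} For any $Q$, the group $M$ is free of rank $\kappa$ as soon as it is projective. This is the case if the image of $M$ in $\Gal(k)$ is pro-$p$.
\end{enumerate}
\end{theorem}

Parts \eqref{main:quot} and \eqref{main:free} contain \cite[Theorem 1.1]{BK}, with no condition on $\card(k)$ or on the indices. Part \eqref{main:semi} applies, in particular, to the tame fundamental group of the tower of curves defined by $M$, and to the fundamental group of the tower of their completions.

One might expect $M$ to be semi-free for $p$-groups $Q$ as well, and might hope for a version in higher dimension. The next theorem rules out both.

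\begin{theorem}\label{thm:neg}
Let $k$ be any field of characteristic $p>0$, and let $X$ be a smooth geometrically connected affine $k$-variety of dimension $d\ge1$. Let $P$ be a normal subgroup of $\pi_1(X)$ with pro-$p$ quotient. Assume that $d\ge2$ or that $\Gal(k)$ is not pro-$p$. Then $P$ is not projective, and some finite split embedding problem for $P$ with quasi-$p$ kernel has no proper solution.
\end{theorem}

Together the two theorems show exactly where the diamond theorem holds.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item\label{cor:all} Let $k$ be any field of characteristic $p>0$ and $X$ a smooth geometrically connected affine $k$-variety of positive dimension. The following are equivalent:
\begin{enumerate}
\item every subgroup of $P(X)$ lying in a diamond of $\pi_1(X)$ is free;
\item every such subgroup is semi-free;
\item $X$ is a curve and $\Gal(k)$ is pro-$p$.
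\end{enumerate}
\item\label{cor:ample} Let $k$ be ample. All the subgroups of $P_{T,\cV}$ that lie in a diamond of $\Pi$ are semi-free if and only if $Q$ is not a $p$-group or $\Gal(k)$ is pro-$p$.
\item\label{cor:derived} Let $k$ be ample. The derived subgroups $\Pi^{(n)}$ are semi-free for all $n\ge2$. The first derived subgroup need not be semi-free.
\end{enumerate}
\end{corollary}

The hypothesis $\dim\cV=\infty$ cannot be dropped (Remark~\ref{rem:V}). We do not know whether Theorem~\ref{thm:main}\eqref{main:semi} holds over fields that are not ample, or for varieties of higher dimension.

Theorem~\ref{thm:main} rests on a result about embedding problems for open subgroups. Call $N\lhd\Pi$ \emph{thick} if it is an intersection of fewer than $\kappa$ open normal subgroups. For countable $k$ this means that $N$ is open.

\begin{theorem}\label{thm:ep}
Let $k$, $\Pi$, $T$, $Q$, $\cV$ be as in Theorem~\ref{thm:main}. Let $\Pi_0\le\Pi$ be open, let $\mu\colon\Pi_0\to G$ be an epimorphism onto a finite group acting on a finite group $A$, and let $N\le\ker\mu$ be a thick normal subgroup of $\Pi$. If $Q$ is a $p$-group, assume that $A$ is generated by elements of order prime to $p$. Then there are $f\in\cV$ and, with $U=U_f$, a homomorphism $\psi\colon\Pi_0\cap U\to A\rtimes G$ lifting $\mu$, such that:
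\begin{enumerate}
\item\label{ep:1} $\Pi/U\cong Q$ and $UN=\Pi$;
\item\label{ep:2} for each $a\in A$ there is $y\in N\cap U$ with $\psi(y)=a$ and $\psi(y^x)=1$ for all $x\in\Pi\smallsetminus\Pi_0$;
\item\label{ep:3} for each decomposition group $D$ at infinity, $\psi(D\cap\Pi_0\cap U)$ is conjugate to a subgroup of $G$.
\end{enumerate}
\end{theorem}

For $\Pi_0=\Pi$ this solves a split embedding problem on a normal subgroup with the fixed quotient $Q$, as \cite[Theorem 1.3]{BK} does for $Q=\ZZ/p\ZZ$. In \eqref{ep:2} the element $x$ need not lie in $U$. This is what removes the condition $[MM_i:M]\ne p$.

The proof in \cite{BK} uses the projectivity of $\Pi$ and Pop's theorem on quasi-$p$ kernels. By Theorem~\ref{thm:neg} with $P=\Pi$, both fail unless $\Gal(k)$ is pro-$p$. We keep from \cite{Kumar08,BK} the idea of degenerating a pullback of a cover of the line so that the cover itself appears as a component. We attach these components at completely split points, a device familiar from patching over ample fields \cite{Pop96,Jarden11}. When $Q$ is not a $p$-group the degenerate curve has loops, and covers can be built along them as in \cite{Stevenson}. The passage from $\Pi$ to $M$ is a form of Haran's commutator argument \cite{Haran,BHH}. Theorem~\ref{thm:neg} exploits the fact that a decomposition group normalizes its wild inertia group. Harbater and van der Put \cite{HvdP} used that fact to disprove Abhyankar's conjecture in higher dimension.

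\section{Embedding problems over an ample field}

A \emph{finite split embedding problem} for a profinite group $F$ is given by an epimorphism $\mu\colon F\to G$ onto a finite group and an action of $G$ on a finite group $A$, the \emph{kernel}. A \emph{solution} is a lift $\psi\colon F\to A\rtimes G$ of $\mu$, and it is \emph{proper} if it is onto. Proper solutions are \emph{independent} if any $n$ of them together map $\ker\mu$ onto $A^n$. The \emph{monodromy group} of a torsor under a finite group over a connected scheme is the stabilizer of a connected component. It is defined up to conjugacy.

Throughout this section the notation is that of Theorem~\ref{thm:main}. A thick subgroup $N$ lies in fewer than $\kappa$ open subgroups, so $\Pi/N$ has fewer than $\kappa$ homomorphisms to any given finite group. We use three standard facts.

\begin{enumerate}\renewcommand{\theenumi}{F\arabic{enumi}}
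\item\label{F:ample} A smooth curve over the ample field $k$ that has a $k$-point has $\kappa$ of them (Pop; see \cite[Proposition 5.4.3]{Jarden11}).
\item\label{F:lift} For a proper scheme over a noetherian henselian local ring, restriction of finite \'etale covers to the reduced closed fiber is an equivalence of categories \cite[XII, Th\'eor\`eme 5.9 bis]{SGA4}.
\item\label{F:cd} We have $\cd_p\Pi\le1$, because $H^2(Y,\FF_p)=0$ for each finite \'etale cover $Y$ of $C$ by Artin--Schreier theory. The group $\bar\Pi=\pi_1(C_{\bar k})$ is projective \cite[Proposition 1]{Serre}.
\end{enumerate}

\subsection{Three lemmas}

\begin{lemma}\label{lem:split}
Infinitely many closed points of $C$ split completely in a given connected Galois \'etale cover $Y'\to C$.
\end{lemma}

\begin{proof}
Choose $x$ with $k(C)/k(x)$ finite and separable. Let $\Phi(x,Z)\in k[x,Z]$, monic in $Z$, define $k(Y')$ over $k(x)$. By Euclid's argument, infinitely many primes of $k[x]$ divide a value $\Phi(x,u)$ with $u\in k[x]$. Over almost every such prime there is a point of $Y'$ of residue degree one. Its image in $C$ splits completely.
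\end{proof}

Let $\bar T$ be the regular completion of $T$ and let $T_\infty=\bar T\smallsetminus T$. The smooth completion of $T_{\bar k}$ maps to $\bar T_{k^{s}}$ by a universal homeomorphism, so these two curves have the same \'etale covers.

\begin{lemma}\label{lem:tail}
Let $n\ge1$, and assume $p\nmid n$ if $Q$ is a $p$-group. There are a finite Galois extension $k'/k$, a $\ZZ/n\ZZ$-torsor $E\to\bar T_{k'}$, and a section $s$ of $E$ over $(T_\infty)_{k'}$ with the following property. Over $\bar k$, the image of $s$ is not contained in a subtorsor of $E$ under a proper subgroup of $\ZZ/n\ZZ$.
\end{lemma}

\begin{proof}
It suffices to find $E$ and $s$ on the smooth completion of $T_{\bar k}$. If there are at least two points at infinity, take the trivial torsor, and let $s$ be $0$ at one of these points and $1$ at the others.

If there is only one, then $Q$ is an inertia group. As $\Aff^1_{\bar k}$ has no nontrivial connected tame cover, $Q$ is a $p$-group, and so $p\nmid n$. The genus is positive because $T_{\bar k}\not\cong\Aff^1_{\bar k}$. Hence there is a connected $\ZZ/n\ZZ$-torsor, and any $s$ will do.
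\end{proof}

Let $h=(h_0:h_1)$ and $w=(w_0:w_1)$ be nonconstant maps to $\PP^1$ from projective curves $D$ and $D'$. The \emph{pencil $h=tw$} is the subscheme
\[
\cD=\{h_0w_1=t\,h_1w_0\}\subset D\times D'\times\Aff^1_t .
\]
It is proper over $\Aff^1_t$, and the underlying set of its fiber at $t=0$ is
\[
\big(D\times w^{-1}(\infty)\big)\cup\big(h^{-1}(0)\times D'\big).
\]
For a zero $z$ of $h$ we call $\{z\}\times D'$ the \emph{tail at $z$}. The other fibers may be singular, so we need to know more about their covers than connectedness.

\begin{lemma}\label{lem:pencil}
Let $D,D'$ be smooth connected projective curves over $\bar k$, and assume that $w$ has a simple zero. Let $(B,b_0)$ be a connected \'etale neighborhood of $0$ in $\Aff^1_t$. Let $\cU\to\cD_B$ be a torsor under a finite group, with monodromy group $J$ over $\cD_{b_0}$. Then for all but finitely many $b\in B(\bar k)$ the curve $\cD_b$ is irreducible, and $\cU$ has monodromy group $J$ over each nonempty open subset of $\cD_b$.
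\end{lemma}

\begin{proof}
Let $\fo$ be the henselization of $B$ at $b_0$ and $K$ its fraction field. By \eqref{F:lift} a connected component of $\cU_{b_0}$ lifts to a $J$-subtorsor over $\fo$, hence over an \'etale neighborhood of $b_0$. The image of this neighborhood is cofinite in $B$. So we may assume that $\cU$ is a $J$-torsor with $\cU_{b_0}$ connected, and we must show that almost all $\cU_b$ are irreducible. By \cite[9.7.7]{EGA} it is enough to prove that $\cU_K$ is geometrically irreducible.

The base points of the pencil are the finitely many points of $D\times D'$ where $(h,w)$ is $(0,0)$ or $(\infty,\infty)$. Each gives a section of $\cD\to\Aff^1_t$. The complement $\cD^*$ of these sections is the graph of $h/w$ over an open subset of $D\times D'$. Hence the preimage $\cU^*$ of $\cD^*$ in $\cU_\fo$ is regular. The base points are smooth points of the reduced fiber at $t=0$, so the closed fiber of $\cU^*$ is still connected.

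Now $\cU_\fo$ is proper and flat over $\fo$, with fibers of pure dimension one. So each of its irreducible components meets the closed fiber in a curve, and therefore meets the closed fiber of $\cU^*$. Distinct components do not meet in the regular scheme $\cU^*$. It follows that there is only one, and $\cU_K$ is irreducible.

Finally take a base point $(d,d')$ where $d'$ is a simple zero of $w$. Its section lifts to $\cU_\fo$ since $\fo$ is strictly henselian. This gives a $K$-point of $\cU_K$, which is smooth because $\partial(h-tw)/\partial w=-t\ne0$. An irreducible $K$-curve with a smooth $K$-point is geometrically irreducible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ep}}

Let $L$ be the normal core of $\ker\mu$ in $\Pi$, so that $N\le L$. Put $\Delta=\Pi/L$. We may assume that $G=\Pi_0/L\le\Delta$, since a solution in this case can be composed with $A\rtimes(\Pi_0/L)\to A\rtimes G$. Put $\Gamma=A\rtimes G$. Let $Y\to C$ be the $\Delta$-cover that belongs to $L$, and $\bar Y$ its regular completion.

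Choose a generating set $\Sigma$ of $A$ with $1\in\Sigma$. If $Q$ is a $p$-group, let its elements have order prime to $p$. Let $n$ be the least common multiple of their orders, and take $k'$, $E$, $s$ from Lemma~\ref{lem:tail}. Apply Lemma~\ref{lem:split} to a cover that dominates $Y$ and $C_{k'}$. This gives closed points $y_a\in Y$, for $a\in\Sigma$, that lie over distinct points of $C$, have trivial stabilizers in $\Delta$, and satisfy $k'\subseteq k(y_a)$. Since $\dim\cV=\infty$, some nonzero $h\in\cV$ vanishes at all the $y_a$. Let
\[
\cY\subset\bar Y\times_k\bar T\times_k\Aff^1_t
\]
be the pencil $h=tw$. The group $\Delta\times Q$ acts on it. Let $\partial\cY$ be the preimage of $\bar Y\smallsetminus Y$ in $\cY$.

\subsubsection*{Step 1: a torsor on the special fiber}
Call the tails at the points $gy_a$, with $g\in G$ and $a\in\Sigma$, \emph{marked}. They are pairwise disjoint. Let $\cY_0'$ be the union of $\bar Y\times T_\infty$ and the unmarked tails. Over $\cY_0'$ take the trivial torsor $A\times\cY'_0$. The group $\Gamma$ acts on it, $A$ by translation and $G$ diagonally. The unit section is $G$-equivariant.

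The tail at $y_a$ is $\bar T_{k(y_a)}$. Over the union of its $G$-translates take the induced scheme
\[
\Gamma\times^{\ZZ/n\ZZ}E_{k(y_a)},\qquad\text{where $\ZZ/n\ZZ\to\Gamma$ sends $1$ to $a$.}
\]
This is an $A$-torsor with an action of $\Gamma$, because $y_a$ has trivial stabilizer. Over $Gy_a\times T_\infty$ the section $s$ identifies it $\Gamma$-equivariantly with the trivial torsor. Finite \'etale covers can be glued along closed subschemes \cite[IX, 4.7]{SGA1}. We obtain an $A$-torsor $\cW_0\to\cY_0$ with an action of $\Gamma$ that covers the action of $G$.

\subsubsection*{Step 2: deformation}
By \eqref{F:lift}, the torsor $\cW_0$ and its $\Gamma$-action lift to the henselization of $\Aff^1_t$ at $0$. By \eqref{F:lift} for $\partial\cY$, so does the unit section over $(\partial\cY)_0\subseteq\cY'_0$. Hence there are a connected \'etale neighborhood $(B,b_0)$ of $0$, with $b_0\in B(k)$, and an $A$-torsor $\cW\to\cY_B$ with $\Gamma$-action that extends $\cW_0$ and has a $G$-equivariant section over $(\partial\cY)_B$. The curve $B$ is smooth and geometrically connected.

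\subsubsection*{Step 3: monodromy on the special fiber}
Let $N'$ be an open normal subgroup of $\Pi$ with $N\le N'\le L$. Let $D$ be the smooth completion of the cover of $C_{\bar k}$ that belongs to $N'\cap\bar\Pi$, and $D'$ that of $T_{\bar k}$. The pencil $\cD$ given by $h=tw$ on $D\times D'$ maps to $\cY$. Put $\Omega=(\Delta\smallsetminus G)\times Q$. Let $\cU$ be the pullback to $\cD_{B_{\bar k}}$ of the fiber product of $\cW$ and its translates $\omega^*\cW$, $\omega\in\Omega$. It is a torsor under $A\times A^\Omega$. We claim that its monodromy group over $\cD_{b_0}$ contains the normal subgroup $A\times1$.

Choose points $d_a\in D$ over the $y_a$. Let $\Xi$ be the union of $D\times w^{-1}(\infty)$ and the tails at the $d_a$. It is connected. Each $\omega\in\Omega$ moves the image of $\Xi$ into $\cY'_0$, so $\omega^*\cW$ is trivial over $\Xi$. It remains to show that $\cW$ is connected over $\Xi$.

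The unit section over $D\times w^{-1}(\infty)$ extends over the tail at $d_1$, so its image lies in a single connected component of $\cW|_\Xi$. Let $A'\le A$ be the stabilizer of this component. Over the tail at $d_a$, the preimage of the component in $E_{\bar k}$ contains the image of $s$. It is a subtorsor under the group $\{j\in\ZZ/n\ZZ: a^j\in A'\}$. By Lemma~\ref{lem:tail}, $a\in A'$. Thus $A'=A$, and the claim is proved.

\subsubsection*{Step 4: choice of a fiber}
The zeros of $w$ are simple, so Lemma~\ref{lem:pencil} applies. For each $N'$ it excludes finitely many points of $B$, and there are fewer than $\kappa$ groups $N'$. By \eqref{F:ample} there is $b\in B(k)$, with $t(b)\ne0$, that is excluded for no $N'$. Put $f=h/t(b)\in\cV$ and $U=U_f$. Then
\[
Y_b:=\cY_b\cap(Y\times T)=Y\times_Cf^*T .
\]
The preimage of $Y_b$ in $\cD_b$ is the pullback of $f^*T$ to the cover that belongs to $N'\cap\bar\Pi$. It is connected. So $N'\cap\bar\Pi$ maps onto $Q$, and this preimage has fundamental group $N'\cap U\cap\bar\Pi$. Since $N$ is the intersection of the groups $N'$, it maps onto $Q$ by compactness. This proves \eqref{ep:1}.

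In particular $Y_b$ is connected, with fundamental group $L\cap U$, and $Y_b/G$ has fundamental group $\Pi_0\cap U$. The $\Gamma$-torsor $\cW|_{Y_b}\to Y_b/G$ defines a lift $\psi\colon\Pi_0\cap U\to\Gamma$ of $\mu$. Over $Y_b$ the torsors $\omega^*\cW$ are given by the homomorphisms $y\mapsto\psi(y^x)$, where $x$ runs through representatives of the cosets of $L\cap U$ outside $\Pi_0$. By Step 3 and Lemma~\ref{lem:pencil}, the image of $N'\cap U$ under
\[
y\longmapsto\big(\psi(y),(\psi(y^x))_x\big)\in A\times A^\Omega
\]
contains $A\times1$. By compactness so does the image of $N\cap U$. Changing $x$ within its coset conjugates $\psi(y^x)$, so \eqref{ep:2} follows.

The regular completion $\bar Y_b$ of $Y_b$ maps to $\cY_b$, and its points at infinity map to $\partial\cY$. The pullback of $\cW$ to $\bar Y_b$ is the regular completion of $\cW|_{Y_b}$, and it has a $G$-equivariant section over the points at infinity. The stabilizer in $\Gamma$ of a closed point on this section lies in $G$. Every point at infinity is an $A$-translate of such a point. This proves \eqref{ep:3}.\qed

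\subsection{Kernels that are $p$-groups}

Embedding problems whose kernel is a $p$-group are properly solvable over affine varieties in characteristic $p$, by a theorem of Harbater \cite{Harbater00}. We need a version relative to a thick subgroup.

\begin{proposition}\label{prop:p}
Let $\Pi_0$, $\mu$, $G$, $N$ be as in Theorem~\ref{thm:ep}, and let $G$ act on a finite $p$-group $A$. Then $\mu$ has a lift $\psi\colon\Pi_0\to A\rtimes G$ that satisfies condition \eqref{ep:2} of that theorem with $U=\Pi$.
\end{proposition}

\begin{proof}
We first show that $\card H^1(\Pi,V)\ge\kappa$ for each nonzero finite $\FF_p[\Pi]$-module $V$. Let $Y\to C$ be a connected Galois cover, with group $\Delta$, that trivializes $V$. Fix a basis of $V$. Solving $z^p-z=e$ coordinatewise defines an additive map
\[
(\cO(Y)\otimes_{\FF_p}V)^\Delta\to H^1(\Pi,V),\qquad e\mapsto(\sigma\mapsto\sigma z-z).
\]
If $e$ is in its kernel, then the coordinates of $z$ lie in $\cO(Y)$. By Galois descent there is an invariant $e\ne0$. After multiplying $e$ by a function on $C$, we may assume that one of its coordinates $u$ has $du\ne0$. Let $v$ be a valuation at infinity on a component of $Y_{\bar k}$, and take $b\in\cO(C)$ with $v(b)$ very negative. Suppose that $(\lambda b)^pu=z^p-z$ with $\lambda\in k^\times$ and $z\in\cO(Y)$. Then
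\[
p\,v(b)+v(du)=v(dz)\ge v(z)-1=v(b)+v(u)/p-1,
\]
which is false for $v(b)\ll0$. So $\lambda\mapsto(\lambda b)^pe$ embeds the additive group of $k$ in $H^1(\Pi,V)$.

Next let $H$ be a normal $p$-subgroup of a finite group $\Gamma$, and let $\phi\colon\Pi\to\Gamma/H$ be an epimorphism that kills a thick subgroup $N$. We claim that $\phi$ has a lift $\Psi\colon\Pi\to\Gamma$ with $\Psi(N)=H$. We may assume $H\ne1$. Let $V\le H$ be a minimal normal subgroup of $\Gamma$. By induction there is a lift $\Psi'\colon\Pi\to\Gamma/V$ with $\Psi'(N)=H/V$. It lifts to $\Gamma$ by \eqref{F:cd}, and it has at least $\kappa$ lifts by the previous paragraph. One of them, $\Psi$, is nontrivial on the thick subgroup $N\cap\ker\Psi'$. As $V$ is a simple $\Pi$-module, $\Psi(N\cap\ker\Psi')=V$. Hence $\Psi(N)=H$.

As before we may assume that $G=\Pi_0/L\le\Delta=\Pi/L$. Apply the claim to the twisted wreath product $H\rtimes\Delta$, where
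\[
H=\{F\colon\Delta\to A\mid F(\delta g)=F(\delta)^g\text{ for }g\in G\},\qquad F^\delta(\delta')=F(\delta\delta').
\]
Let $\psi$ be $\Psi|_{\Pi_0}$ followed by the homomorphism $H\rtimes G\to A\rtimes G$ given by $F\mapsto F(1)$. For $a\in A$ choose $y\in N$ such that $F=\Psi(y)$ is supported on $G$ and $F(1)=a$. If $x\in\Pi\smallsetminus\Pi_0$ has image $\delta\in\Delta$, then $\Psi(y^x)$ is conjugate in $H$ to $F^\delta$, and $F^\delta(1)=F(\delta)=1$. So $\psi(y)=a$ and $\psi(y^x)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $M\le P_{T,\cV}$, and let $M_1,M_2$ be normal subgroups of $\Pi$, not contained in $M$, with $[M_1,M_2]\le M$.

\subsection*{First reduction}
We may assume that there are $x_1\in M_1$ and $x_2\in M_2$ with
\begin{equation}\label{eq:x}
x_1,\ x_2,\ x_1x_2\notin M .
\end{equation}

Since $Q\neq1$, Theorem~\ref{thm:ep}\eqref{ep:1} shows that $M$ contains no open normal subgroup of $\Pi$. So $[\Pi:M]=\infty$. If $M_1\cap M$ is open in $M_1$, choose an open $L\lhd\Pi$ with $L\cap M_1\le M$, and replace $(M_1,M_2)$ by $(L,M_1)$. Thus we may assume that $M_1\cap M$ has infinite index in $M_1$. Pick $x_2\in M_2\smallsetminus M$. The set $M\cup Mx_2^{-1}$ meets $M_1$ in at most two cosets of $M_1\cap M$, and we pick $x_1\in M_1$ outside them.

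\subsection*{Second reduction}
Let $\cE=(\mu\colon M\to G,\ A\rtimes G\to G)$ be a finite split embedding problem. Call it \emph{admissible} if $Q$ is not a $p$-group, or if $G$ normalizes a Sylow $p$-subgroup of $A$. It suffices to prove the following statement.

\smallskip
\noindent$(*)$ \emph{Let $\cE$ be admissible and let $N\lhd\Pi$ be thick, with $N\cap M\le\ker\mu$. Then $\cE$ has a solution $\psi$ with $\psi(N\cap M)=A$. If $Q$ is not a $p$-group, then $\psi$ can be chosen to kill each element of $\ker\mu$ that lies in a decomposition group at infinity.}
\smallskip

Indeed, assume $(*)$ and let $\cE$ be admissible. We construct solutions $\psi_\beta$, $\beta<\kappa$, by transfinite induction. For $\gamma<\beta$ choose an open $L_\gamma\lhd\Pi$ with $L_\gamma\cap M\le\ker\psi_\gamma$. Then take $\psi_\beta$ from $(*)$, for a thick $N$ contained in all these $L_\gamma$. Each $\psi_\beta$ maps the intersection of $\ker\mu$ and the earlier kernels onto $A$. So we get $\kappa$ independent proper solutions. The rank of $M$ is at most $\kappa$, because $\Pi$ is a quotient of $\Gal(k(C))$.

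If $Q$ is not a $p$-group, then every $\cE$ is admissible. If moreover $\mu$ kills $R$, then so do all the $\psi_\beta$. This gives Part \eqref{main:semi}. Part \eqref{main:quot} is the case $G=1$.

For Part \eqref{main:free} let $M$ be projective and let $\cE$ be arbitrary. Put $\Gamma=A\rtimes G$ and let $S$ be a Sylow $p$-subgroup of $A$. By the Frattini argument $N_\Gamma(S)$ maps onto $G$, so $\mu$ lifts to $\phi\colon M\to N_\Gamma(S)$. Put $G'=\phi(M)$. The problem $(\phi,\ A\rtimes G'\to G')$ is admissible. Composing its independent proper solutions with the multiplication map $A\rtimes G'\to\Gamma$ gives independent proper solutions of $\cE$. Thus $M$ is semi-free of rank $\kappa$ and projective, hence free \cite[Theorem 3.6]{BHH}. If the image of $M$ in $\Gal(k)$ is pro-$p$, then for $\ell\ne p$ the Sylow $\ell$-subgroups of $M$ lie in $\bar\Pi$. So $M$ is projective by \eqref{F:cd}.

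\subsection*{Solving $\cE$ in three basic cases}
We prove $(*)$ when $Q$ is not a $p$-group, when $A$ is generated by elements of order prime to $p$, and when $A$ is a $p$-group.

By \eqref{eq:x} there is an open $L\lhd\Pi$ such that $L\cap M\le\ker\mu$ and $\Pi_0=ML$ contains none of $x_1$, $x_2$, $x_1x_2$. Extend $\mu$ to $\Pi_0$ by $\mu(L)=1$, and replace $N$ by $N\cap L$. Theorem~\ref{thm:ep} or Proposition~\ref{prop:p} gives $U\lhd\Pi$ and $\psi\colon\Pi_0\cap U\to A\rtimes G$. We have $M\le P_{T,\cV}\le U$, so $\psi|_M$ is a solution of $\cE$.

Given $a\in A$, take $y\in N\cap U$ as in condition \eqref{ep:2}. The element
\[
z=[[y,x_1],x_2]=(y^{x_1})^{-1}\,y\,(y^{x_2})^{-1}\,y^{x_1x_2}
\]
lies in $N\cap[M_1,M_2]\le N\cap M$, and $\psi(z)=a$. Hence $\psi(N\cap M)=A$. The last assertion of $(*)$ follows from Theorem~\ref{thm:ep}\eqref{ep:3}.

\subsection*{Solving $\cE$ when $G$ normalizes a Sylow $p$-subgroup $S$ of $A$}
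Let $A'$ be the subgroup generated by the elements of $A$ of order prime to $p$. It is characteristic, and $A=A'S$. By the basic cases, $\mu$ lifts to an epimorphism $\psi_1\colon M\to S\rtimes G$ with $\psi_1(N\cap M)=S$. Choose a thick $N_1\le N$ with $N_1\cap M\le\ker\psi_1$. By the basic cases again, $\psi_1$ lifts to
\[
\psi_2\colon M\to A'\rtimes(S\rtimes G),\qquad\psi_2(N_1\cap M)=A'.
\]
Let $\psi$ be $\psi_2$ followed by the multiplication map to $A\rtimes G$. Then $\psi(N\cap M)=A'S=A$. This proves $(*)$ and the theorem.\qed

\section{Proof of Theorem~\ref{thm:neg}}

Now $k$ is any field of characteristic $p$ and $\Pi=\pi_1(X)$. We find an $\FF_p[P]$-module $V$ that cannot be realized without wild ramification at infinity. We then place $V$ in a larger embedding problem whose solutions cannot have such ramification.

\subsection{Subgroups at infinity}
For a prime $\ell\ne p$, the map $y\mapsto y^{p\ell^n}+y^{-\ell^n}$ is a finite \'etale cover $\mathbb G_m\to\Aff^1$ with ramification index $\ell^n$ at $y=0$. Hence a Sylow $\ell$-subgroup $\ZZ_\ell$ of an inertia group at infinity in $\Gal(k(x))$ injects into $\pi_1(\Aff^1_k)$.

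Choose a finite surjective morphism $X\to B\times\Aff^1$, where $B=\Aff^{d-1}_k$. The induced map $\beta\colon\Pi\to\pi_1(B)$ has open image. We fix a prime $\ell\ne p$ such that $\pi_1(B)$ contains a copy of $\ZZ_\ell$. For $d\ge2$ any $\ell\neq p$ will do, by the previous paragraph. For $d=1$ the group $\pi_1(B)=\Gal(k)$ is not pro-$p$, and it is torsion-free by the Artin--Schreier theorem, so such an $\ell$ exists.

Put $F=k(B)$, and let $C$ be the generic fiber of $X\to B$. It is a regular integral affine $F$-curve, finite over $\Aff^1_F$, and $\pi_1(C)\to\Pi$ is onto. Let $\Theta\lhd\Pi$ be the image of the kernel of $\pi_1(C)\to\Gal(F)$. Then $\beta(\Theta)=1$. By a \emph{wild inertia group} we mean the image in $\Pi$ of the Sylow $p$-subgroup of an inertia group in $\Gal(k(X))$ over a point at infinity of $C$. These groups lie in $\Theta$ and form finitely many conjugacy classes.

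Let $I$ be a wild inertia group, and take a Sylow $\ell$-subgroup of the corresponding decomposition group in $\Gal(k(X))$. It meets the inertia group in a normal subgroup isomorphic to $\ZZ_\ell$. Let $d_1\in\Theta$ be the image of a generator. The point lies over $\infty\in\PP^1_F$ with finite ramification index, so $d_1$ has infinite order already in $\pi_1(\Aff^1_k)$. The decomposition group has open image in $\Gal(F)$, hence in $\pi_1(B)$. So the Sylow subgroup has an element whose image $d_2\in\Pi$ has $\beta(d_2)$ of infinite order. Thus
\begin{equation}\label{eq:Lambda}
\langle d_1,d_2\rangle=\langle d_1\rangle\rtimes\langle d_2\rangle\cong\ZZ_\ell\rtimes\ZZ_\ell\quad\text{normalizes } I.
\end{equation}
This group lies in $P$, because $\Pi/P$ is pro-$p$. It has cohomological dimension two, so $P$ is not projective.

\subsection{A module that forces ramification}

\begin{lemma}\label{lem:V}
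There is an open $L\lhd\Pi$ with the following property. Put $P_0=L\cap P$ and $V=\FF_p[P/P_0]$. Then every $P$-equivariant epimorphism $c\colon P_0\to V$ is nonzero on $I\cap P_0$ for some wild inertia group $I$.
\end{lemma}

\begin{proof}
Take one pair $d_1,d_2$ as in \eqref{eq:Lambda} and put $\sigma=d_1\in\Theta\cap P$. Choose an open $L_1\lhd\Pi$ with $\sigma\notin L_1$, and let $Y\to C$ be the corresponding cover. The group $H^1_c(Y_{F^s},\FF_p)$ is finite. Lift $d_2$ to a pro-$\ell$ element of $\pi_1(C)$. A suitable $\ell^n$-th power $\tilde\tau$ of this lift lies in $\pi_1(Y)$, and its image in $\Gal(F)$ acts trivially on $H^1_c(Y_{F^s},\FF_p)$. Let $\tau\in L_1\cap P$ be the image of $\tilde\tau$. Choose an open $O\lhd\pi_1(B)$ with $\beta(\tau)\notin O$, and put $L=L_1\cap\beta^{-1}(O)$. Then $\Theta\cap L=\Theta\cap L_1$, and none of $\sigma$, $\tau$, $\sigma\tau$ lies in $L$.

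For an open $U\lhd\Pi$ containing $P$, let $\pi\colon Y_U\to Y$ be the cover that belongs to $L_1\cap U$. Its Galois group is a $p$-group, so the sheaf $\pi_*\FF_p$ on $Y$ is an iterated extension of constant sheaves $\FF_p$. Therefore $\tilde\tau$ acts unipotently on $H^1_c((Y_U)_{F^s},\FF_p)$. Being a pro-$\ell$ element, it acts trivially. This group maps onto $H^1$ of the regular completion of $(Y_U)_{F^s}$. Also $\tilde\tau\in\pi_1(Y_U)$. It follows that conjugation by $\tau$ fixes each homomorphism $\Theta\cap L_1\cap U\to\FF_p$ that vanishes on all the groups $I\cap L_1\cap U$.

Suppose now that $c$ vanishes on all the groups $I\cap P_0$. Its restriction to $\Theta\cap P_0=\Theta\cap L_1\cap P$ extends to $\Theta\cap L_1\cap U$ for some $U$. The union of the wild inertia groups is compact, so after shrinking $U$ the extension vanishes on all the $I\cap L_1\cap U$. Hence $c(y^\tau)=c(y)$ for all $y\in\Theta\cap P_0$.

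We write $V$ as a right module. Take $y_0\in P_0$ with $c(y_0)=1\in\FF_p[P/P_0]$. Then $y=[y_0,\sigma]$ lies in $\Theta\cap P_0$ and $c(y)=\sigma-1$. So $(\sigma-1)(\tau-1)=0$ in $\FF_p[P/P_0]$. But the identity element has coefficient $1$ in this product, a contradiction.
\end{proof}

\subsection{A group that forbids ramification}
Let $S=\ZZ/p\ZZ$ and let $W$ be a nontrivial simple $\FF_\ell[S]$-module. Let $A=W\times W^*\times\FF_\ell$ be the Heisenberg group, with product
\[
(u,\xi,z)(u',\xi',z')=(u+u',\ \xi+\xi',\ z+z'+\xi'(u)).
\]
The group $S$ acts on $A$, and its fixed points form the center $Z=\FF_\ell$. Put $H_0=A\rtimes S$ and let $\epsilon\colon H_0\to S$ be the projection. The normalizer of $S$ in $H_0$ is the abelian group $Z\times S$.

Choose $e_1,e_2\in A$ that do not commute, and put $E=\langle e_1,e_2,Z\rangle$. The group $\bar E=E/Z\cong(\ZZ/\ell\ZZ)^2$ acts on $H_0$ by conjugation, and it preserves $\epsilon$. Put $\Gamma_0=H_0\rtimes\bar E$.

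\begin{lemma}\label{lem:heis}
Let $g_1,g_2\in\Gamma_0$ have images $\bar e_1,\bar e_2$ in $\bar E$. If both normalize the same subgroup of order $p$, then they do not commute.
\end{lemma}

\begin{proof}
By Sylow's theorem, and since $\bar E$ is abelian, we may assume that the subgroup is $S$. For $e\in E$ the element $\iota(e)=e^{-1}\bar e$ of $\Gamma_0$ centralizes $H_0$. It follows that $\iota\colon E\to\Gamma_0$ is an injective homomorphism. Write $g_i=u_i\,\iota(e_i)$ with $u_i\in H_0$. Then $u_i$ normalizes $S$, so $u_1$ and $u_2$ commute. Hence $[g_1,g_2]=\iota([e_1,e_2])\ne1$.
\end{proof}

\subsection{The embedding problem}
Take $L$, $P_0$, $V$ from Lemma~\ref{lem:V}. Let $I$ be a wild inertia group, with $d_1,d_2$ as in \eqref{eq:Lambda}. After replacing them by their $\ell^n$-th powers for large $n$, we have
\begin{equation}\label{eq:comm}
d_1,d_2\in P_0,\qquad[d_1,d_2]\in\langle d_1^{\,|\Gamma_0|}\rangle .
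\end{equation}
There is a homomorphism $(I\cap P_0)\rtimes\langle d_1,d_2\rangle\to\bar E$ that kills $I\cap P_0$ and sends $d_j$ to $\bar e_j$. It extends to an open subgroup of $\Pi$, and the extension has only finitely many $\Pi$-conjugates. Do this for one $I$ in each conjugacy class, and restrict all the conjugates to $P_0$. We obtain finitely many open subgroups $P_1,\dots,P_r$ of $P_0$ and homomorphisms $\theta_i\colon P_i\to\bar E$, with the following property. For every wild inertia group $I$ there are an index $i\geq1$ and elements $d_1,d_2$, normalizing $I$ and satisfying \eqref{eq:comm}, such that
\begin{equation}\label{eq:i}
I\cap P_0\le\ker\theta_i,\qquad d_j\in P_i,\qquad\theta_i(d_j)=\bar e_j\quad(j=1,2).
\end{equation}

Let $P_i$ act on $H_0$ through $\theta_i$. Let $\Ind_i$ denote induction from $P_i$ to $P$, that is, the right adjoint of restriction. Then $\epsilon$ induces an epimorphism $\Ind_iH_0\to\Ind_iS$. Since $P_i$ acts trivially on $V$, each linear form $\lambda\colon V\to\FF_p=S$ induces a $P$-map $V\to\Ind_iS$. Form the fiber product
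\[
V\times_{\prod_{i,\lambda}\Ind_iS}\ \prod_{i,\lambda}\Ind_iH_0 ,
\]
and let $H$ be the subgroup generated by its $p$-elements. This is a finite quasi-$p$ group with an action of $P$. It comes with a $P$-equivariant epimorphism $q\colon H\to V$ and with $P_i$-equivariant homomorphisms
\[
\rho_{i,\lambda}\colon H\to H_0,\qquad\epsilon\circ\rho_{i,\lambda}=\lambda\circ q.
\]

Let $G$ be the image of $P$ in $\Aut(H)$. Suppose that $(P\to G,\ H\rtimes G\to G)$ has a proper solution. Its first component is a cocycle $\tilde c\colon P\to H$ that maps $\ker(P\to G)\le P_0$ onto $H$. So $c=q\circ\tilde c$ restricts to a $P$-equivariant epimorphism $P_0\to V$. By Lemma~\ref{lem:V} there are $I$ and $\lambda$ with $\lambda(c(I\cap P_0))\ne0$. Take $i$, $d_1$, $d_2$ as in \eqref{eq:i}, and consider the homomorphism
\[
\psi=(\rho_{i,\lambda}\circ\tilde c,\ \theta_i)\colon P_i\to\Gamma_0 .
\]
The group $\psi(I\cap P_0)$ is a nontrivial $p$-subgroup of $\Gamma_0$, so it has order $p$. It is normalized by $\psi(d_1)$ and $\psi(d_2)$, which commute by \eqref{eq:comm}. This contradicts Lemma~\ref{lem:heis}.\qed

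\subsection{Proof of Corollary~\ref{cor}}
\eqref{cor:all} Assume (c). Then $k$ is ample \cite{Jarden03}. Theorem~\ref{thm:main}\eqref{main:free}, for the cover $z^p-z=w^m$ and $\cV=\cO(X)$, gives (a) and (b). If (c) fails, then $P(X)$ is neither free nor semi-free by Theorem~\ref{thm:neg}. It lies in a diamond, even in Haran's sense, because $\pi_1(X)/P(X)$ is an infinite elementary abelian group.

\eqref{cor:ample} The condition is sufficient by Theorem~\ref{thm:main}. Suppose that $Q$ is a $p$-group and $\Gal(k)$ is not pro-$p$. Then $\Pi/P_{T,\cV}$ is a nontrivial nilpotent pro-$p$ group. Taking for $M_1=M_2$ the preimage of its center, we see that $P_{T,\cV}$ lies in a diamond. It is not semi-free by Theorem~\ref{thm:neg}.

\eqref{cor:derived} We have $\Pi^{(1)}\le P(C)\ne\Pi$. By induction and Theorem~\ref{thm:main}\eqref{main:quot}, each $\Pi^{(n)}$ is a proper subgroup of $\Pi^{(n-1)}$ and lies in the diamond $M_1=M_2=\Pi^{(n-1)}$.

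The completion of $z^p-z=w^m$ over $\FF_p$ has positive genus and at least two rational points, so its class number exceeds one. Consider its maximal unramified abelian cover in which the point at infinity splits completely. By class field theory this cover is nontrivial and geometrically connected. Its affine part is a Galois \'etale cover $T$ of the $w$-line, with metabelian group $Q$. It is not totally ramified at infinity, so $Q$ is not a $p$-group. After base change to $k$ we have $\Pi^{(2)}\le P_{T,\cO(C)}$, and Theorem~\ref{thm:main}\eqref{main:semi} applies.

Finally let $k=\FF_p((t))$ and $C=\Aff^1$. The abelian quotients of $\pi_1(\Aff^1_{\bar k})$ are pro-$p$. So $\Pi^{(1)}$ is a normal subgroup of $\pi_1(\Aff^1_{k^{\rm ab}})$ with pro-$p$ quotient. The group $\Gal(k^{\rm ab})$ is not pro-$p$, because abelian extensions of $k$ have bounded tame ramification. By Theorem~\ref{thm:neg}, $\Pi^{(1)}$ is not semi-free.\qed

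\begin{remark}\label{rem:V}
Theorem~\ref{thm:main} fails for spaces $\cV$ of finite dimension, however large. Let $\Gal(k)$ be a nontrivial pro-$p$ group, let $T$ be $z^p-z=w^m$, and let $\dim\cV<\infty$. The characters $\chi$ of the elementary abelian group $\Pi/P_{T,\cV}$, with values in the field $\FF_\ell(\mu_p)$ for a prime $\ell\ne p$, have bounded conductors. So the spaces $H^1(C_{\bar k},\chi)$ have bounded dimension. The free pro-$p$ group $\Gal(k)$ has simple modules $W$ over this field of arbitrarily large dimension. If $\dim W$ exceeds the bound, then
\[
H^1(P_{T,\cV},W)=\bigoplus_\chi\big(H^1(C_{\bar k},\chi)\otimes W\big)^{\Gal(k)}=0 .
\]
Thus $P_{T,\cV}$ is projective but not semi-free.
\end{remark}

\end{document}
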